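# Susceptibility and the exact entanglement threshold of collectively coupled qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ qubits with all-to-all Heisenberg exchange, magnetic anisotropy and an external field. Susceptibility inequalities can witness thermal entanglement in such systems. We prove that in the thermodynamic limit they also decide it. Whenever the mean-field minimum is unique and nondegenerate, the Gibbs state approaches the fully separable states in trace norm if and only if one inequality between magnetization and susceptibility holds. If the inequality fails, the largest separable fraction of the state tends to zero. We obtain the zero-field entanglement phase diagram in closed form, including the ordered phases. For the three-qubit ring we find the exact separability condition at every exchange and anisotropy.

## I. Introduction

Molecular magnets, trapped ions and superconducting circuits all provide clusters of interacting qubits. Thermal noise limits their entanglement, so it is useful to know the temperature at which entanglement is lost and to infer it from a macroscopic measurement.

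Wieśniak, Vedral and Brukner showed that a small susceptibility witnesses entanglement [1]. Castorene *et al.* applied a single-axis version of this test to a three-qubit ring with anisotropy $K$. For unit exchange they reported the threshold $T_{\rm crit}\simeq 3/(2\ln3)+0.3K$ [2]. Tóth, Knapp, Gühne and Briegel found the spin-squeezing inequalities that, for large $N$, exhaust the information in the first and second moments of the total spin [3]. These are one-sided tests, since a state can share its moments with a separable state and still be entangled.

Mathé, Usui, Gühne and Vitagliano examined this gap in the fully connected XXZ model [4], and have since studied covariance criteria for chains [5]. Their numerical separable decompositions, for up to about ten qubits, suggest that spin squeezing often locates the true threshold. General rigorous results for long-range Hamiltonians fix the separability temperature only up to a constant factor [6].

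In this work we prove the missing converse in the thermodynamic limit, for the full $N$-qubit state and in trace norm. We also determine what happens below the threshold, and we solve the ring of Ref. [2] exactly.

Several ideas come from earlier work. The description of total-spin sectors by an oscillator and a classical variable follows Guţă and Kahn [7], and the Bloch vectors of our separable states are those of Ref. [3]. Adding Gaussian noise to a product state is the method of Werner and Wolf for bosonic modes [8]. Shchukin and van Loock showed that an entangled bosonic Gaussian state has no separable part [9], and we prove an asymptotic analogue for qubits. The isotropic three-qubit case is contained in the work of Eggeling and Werner [10].

## II. Model

Let $\boldsymbol S=\sum_i\boldsymbol S_i$ be the total spin and set $k_B=1$. The Hamiltonian is

$$
\mathcal H=\gamma\Big(J\sum_{i<k}\boldsymbol S_i\cdot\boldsymbol S_k+KS_y^2\Big)+BS_z .\tag{1}
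$$

The ring of Ref. [2] has $N=3$ and $\gamma=1$. For large $N$ we take $\gamma=1/N$. Up to a constant, Eq. (1) is then a special case of

$$
\mathcal H=\frac1{2N}\boldsymbol M\cdot\Lambda\boldsymbol M+\boldsymbol h\cdot\boldsymbol M,\qquad \boldsymbol M=2\boldsymbol S,\tag{2}
$$

with $\Lambda=\frac14{\rm diag}(J,J+2K,J)$ and $\boldsymbol h=(0,0,B/2)$. We allow any real symmetric $\Lambda$ and any $\boldsymbol h$. The Gibbs state is $\rho_N\propto e^{-\mathcal H/T}$, with $T>0$ fixed.

Throughout, separable means fully separable. We use two measures of entanglement,

$$
D_N=\min_\tau\|\rho_N-\tau\|_1,\qquad E_N=1-\max\{\lambda:\rho_N\ge\lambda\tau\ \text{for some }\tau\},
$$

where $\tau$ runs over separable states. The second is the best separable approximation [11]. We call the system *asymptotically separable* if $D_N\to0$. We call it *strongly entangled* if $\liminf D_N>0$ and $E_N\to1$.

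## III. Magnetic Properties

### A. Magnetization and susceptibility

The mean-field free energy on the unit ball is

$$
f(\boldsymbol u)=\tfrac12\boldsymbol u\cdot\Lambda\boldsymbol u+\boldsymbol h\cdot\boldsymbol u+TI(|\boldsymbol u|),\qquad I(u)=\int_0^u{\rm artanh}\,s\,ds .
$$

We call the parameters *regular* if $f$ has a unique minimizer $\boldsymbol m$ and its Hessian $G$ there is positive definite. When $\Lambda\ge0$, convexity makes every field and temperature regular.

The vector $\boldsymbol m$ is the magnetization per qubit, with $m=|\boldsymbol m|<1$. The susceptibility is $\chi=-\partial\boldsymbol m/\partial\boldsymbol h=G^{-1}$. For $m\ne0$, let $G_\perp$ be the restriction of $G$ to the plane orthogonal to $\boldsymbol m$, and define

$$
\Gamma=T\chi+\Big(\frac\omega2\coth\frac\omega{2T}-T\Big)\big(G_\perp^{-1}\oplus0\big),\qquad\omega=2m\sqrt{\det G_\perp}.\tag{3}
$$

For $m=0$, set $\Gamma=T\chi$. Appendix B shows that $\Gamma$ is the covariance of the limiting fluctuations of $\boldsymbol M/\sqrt N$.

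### B. Entanglement criterion

Write $A_+$ for the positive part of a symmetric matrix or of a number.

**Result 1.** *At regular parameters, the Gibbs state of Eq. (2) is asymptotically separable if*

$$
{\rm Tr}\big(1-\boldsymbol m\boldsymbol m^T-\Gamma\big)_+\le1-m^2,\tag{4}
$$

*and strongly entangled otherwise.*

The proof is in Appendices A–C. Equation (4) is the large-$N$ form of the inequalities of Ref. [3]. What is new is that it controls the whole state in both directions.

For $m=0$, the criterion involves only the principal susceptibilities:

$$
\sum_{a=x,y,z}\min(T\chi_a,1)\ge2 .\tag{5}
$$

For Eq. (1) with $J\ge0$, $K\ge-J/2$ and $B>0$, the magnetization solves $B/2=Jm/4+T\,{\rm artanh}\,m$. Then $\omega=\sqrt{B(B+mK)}$, and Eq. (4) applies with

$$
\Gamma_x=\frac{m\omega}{B}\coth\frac{\omega}{2T},\qquad
\Gamma_y=\frac{m\omega}{B+mK}\coth\frac{\omega}{2T},\qquad
\frac1{\Gamma_z}=\frac1{1-m^2}+\frac J{4T}.
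$$

### C. Critical non-entanglement temperature

At $B=0$, magnetic order sets in on the line $4T=-\min(J,J+2K)$. Define

$$
T_c=\begin{cases}\big(J+\sqrt{9J^2+16JK}\big)/8,&K\ge-J/2,\\ J/4,&K\le-J/2.\end{cases}\tag{6}
$$

**Result 2.** *Let $B=0$, away from the ordering line. The Gibbs state of Eq. (1) is strongly entangled in two regions:*

1. *$J>0$, $K>-J$ and $T<T_c$.*
2. *$J<0$, $K>0$, $4T<|J|$ and $2T<Km^2$, where $m>0$ solves $m=\tanh(|J|m/4T)$.*

*Everywhere else it is asymptotically separable. Moreover, for $K=0$ and $J>0$,*

$$
\lim_{N\to\infty}E_N=\begin{cases}1,&T<J/2,\\0,&T>J/2.\end{cases}\tag{7}
$$

In the paramagnetic phase, $T\chi_x=T\chi_z=4T/(4T+J)$ and $T\chi_y=4T/(4T+J+2K)$. Equation (5) always holds for $J\le0$. For $J>0$ it becomes

$$
(4T)^2-4TJ-2J(J+2K)_+\ge0,
$$

which gives Eq. (6). The ordered phases are treated in Appendix D, and the second line of Eq. (7) in Appendix E.

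Thus the measure studied in Ref. [4] jumps at the threshold. Its spin-squeezing lower bound vanishes continuously there, so that bound locates the transition but is not tight just below it.

### D. The three-qubit ring

Set $X=e^{3J/2T}$ and $Y=e^{-2K/T}$.

**Result 3.** *For $N=3$, $\gamma=1$ and $B=0$, the Gibbs state is separable if and only if*

$$
|X-1|\le\sqrt{3Y}\quad\text{when }Y\le\tfrac13,\qquad
X\le\tfrac32(1+Y)\quad\text{when }Y\ge\tfrac13 .\tag{8}
$$

The proof is in Appendix F. For $J>0$ and weak anisotropy, the threshold is

$$
T_{\rm crit}=\frac{3J/2+K}{\ln3}+O(K^2).
$$

The slope is $1/\ln3\approx0.91$, about three times the value in Ref. [2]. The single-axis bound used there presupposes isotropy. It misses entangled states for small $K>0$, and reports separable states as entangled for small $K<0$. Equation (8) also shows that the ferromagnetic ring is entangled at low temperature for every $K>0$.

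## IV. Conclusions

For collectively coupled qubits at regular parameters, magnetization and susceptibility determine whether the Gibbs state is asymptotically separable. There is no intermediate regime: the state either approaches the separable set or loses its entire separable fraction. At zero field, easy-plane anisotropy raises the antiferromagnetic threshold according to Eq. (6), and it also entangles the ordered ferromagnet.

Results 1 and 2 concern limits. They do not assert exact separability at finite $N>3$, which we leave open. We have not treated the ordering lines, or degenerate minima other than those of Result 2.

## Appendix A: Variable definitions and a local limit lemma

A permutation-invariant Hermitian operator has the form $A=\bigoplus_jA_j\otimes1/d_j$, where $A_j$ acts on the spin-$j$ space and

$$
d_j=\frac{2j+1}{N/2+j+1}\binom N{N/2+j}.
$$

For $g\in SU(2)$, let $F_A(g)={\rm Tr}\,Ag^{\otimes N}$. Schur orthogonality gives

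$$
\int|F_A|^2dg=\sum_j\frac{{\rm Tr}A_j^2}{2j+1}.\tag{A1}
$$

Take axis 3 along $\boldsymbol m$, and put

$$
\boldsymbol x=\frac{\boldsymbol M-N\boldsymbol m}{\sqrt N},\qquad\zeta=\frac{2j-Nm}{\sqrt N},\qquad n=j-S_3 .
$$

Then $|\boldsymbol x|^2=\zeta^2+4mn+4j/N$. Let $\Pi_R$ project onto $|\boldsymbol x|^2\le R$. The letters $c,C$ denote positive constants independent of $N$.

We call a sequence of permutation-invariant states *Gaussian*, with parameters $m<1$ and $\Gamma>0$, if:

- **(G1)** $\lim_{R\to\infty}\liminf_N{\rm Tr}\,\rho_N\Pi_R=1$.
- **(G2)** ${\rm Tr}\,\rho_Ne^{i\boldsymbol\xi\cdot\boldsymbol x}\to e^{-\boldsymbol\xi\cdot\Gamma\boldsymbol\xi/2}$ for every $\boldsymbol\xi$.
- **(G3)** $N^{3/2}\int|F_{\rho_N}|^2dg\to(\pi\det\Gamma)^{-1/2}$.

Define

$$
\varphi_A(\boldsymbol\xi)={\rm Tr}(Ae^{i\boldsymbol\xi\cdot\boldsymbol x})\,\frac{\sin(|\boldsymbol\xi|/\sqrt N)}{|\boldsymbol\xi|/\sqrt N}
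$$

for $|\boldsymbol\xi|\le\pi\sqrt N/2$, and $\varphi_A=0$ otherwise. The Haar measure and the identity $|F_A(-g)|=|F_A(g)|$ give

$$
N^{3/2}\int|F_A|^2dg=\pi^{-2}\|\varphi_A\|_2^2 .
$$

So (G2) is pointwise convergence of $\varphi_{\rho_N}$, and (G3) is convergence of its norm. Together they imply $\varphi_{\rho_N}\to e^{-\boldsymbol\xi\cdot\Gamma\boldsymbol\xi/2}$ in $L^2$.

**Lemma.** *Let $\rho,\tau$ be permutation-invariant states. Put $\eta={\rm Tr}\,\rho(1-\Pi_R)$ and $\delta=\|\Pi_R(\rho-\tau)\Pi_R\|_1$. Then*

$$
\delta\le C_R\|\varphi_\rho-\varphi_\tau\|_2,\qquad\|\rho-\tau\|_1\le\delta+2\sqrt\eta+2\sqrt{\eta+\delta}.\tag{A2}
$$

*Proof.* Let $r_j$ be the rank of $\Pi_R$ in the spin-$j$ space. Only $O(\sqrt N)$ of these ranks are nonzero. If $m>0$, then $r_j=O(1)$. If $m=0$, then $r_j\le2j+1=O(\sqrt N)$ on those blocks. In both cases $\sum_j(2j+1)r_j=O(N^{3/2})$.

Now $\delta\le\sum_j\sqrt{r_j}\,\|\rho_j-\tau_j\|_2$, so Cauchy–Schwarz and Eq. (A1) give the first inequality. The second follows from ${\rm Tr}\,\tau(1-\Pi_R)\le\eta+\delta$ and the gentle-measurement bound $\|\rho-\Pi_R\rho\Pi_R\|_1\le2\sqrt\eta$, applied to both states. ∎

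## Appendix B: Regular Gibbs states are Gaussian

Put $u=2j/N$. We always have $d_j\le2^Ne^{-NI(u)}$. Uniformly on compact subsets of $[0,1)$, Stirling's formula gives

$$
d_j=2^N(2j+1)N^{-3/2}\kappa(u)e^{-NI(u)}[1+o(1)],\tag{B1}
$$

with $\kappa$ continuous and positive. The blocks of $\rho_N$ are therefore governed by $e^{-Q_j}$, where

$$
Q_j=[\mathcal H_j-Nf(\boldsymbol m)]/T+NI(u).
$$

We use the coherent-state representation [12], in which an operator is the integral of its upper symbol against a positive resolution of the identity. For a unit vector $\boldsymbol e$, the upper symbols of $S_e$ and $S_e^2$ are

$$
(j+1)\Omega_e\qquad\text{and}\qquad(j+1)(j+\tfrac32)\Omega_e^2-\tfrac12(j+1),
$$

where $\boldsymbol\Omega$ ranges over the unit sphere. Hence $Q_j$ has symbol $N[f(u\boldsymbol\Omega)-f(\boldsymbol m)]/T+O(1)$, and $|\boldsymbol x|^2$ has symbol $N|u\boldsymbol\Omega-\boldsymbol m|^2+O(1)$, uniformly in $j$.

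Regularity gives $f(\boldsymbol u)-f(\boldsymbol m)\ge cT|\boldsymbol u-\boldsymbol m|^2$ on the ball. Therefore

$$
Q_j\ge c|\boldsymbol x|^2-C.\tag{B2}
$$

In particular, blocks with $u$ bounded away from $m$ have exponentially small weight.

**Case $m>0$.** Identify the eigenvectors of $n$ with oscillator number states, and extend $Q_j$ to $n>2j$ by $c(\zeta^2+4mn)$. Let $N\to\infty$ with $\zeta$ converging. On finite combinations of number states,

$$
x_1+ix_2\to2\sqrt m\,a,\qquad x_3\to\zeta,
$$

where $a$ is the annihilation operator.

Put $\theta={\rm artanh}\,m$. Stationarity reads $\Lambda\boldsymbol m+\boldsymbol h=-T\theta\boldsymbol e_3$. Expanding $I$ to second order gives

$$
Q_j\to2\theta n+\frac{\boldsymbol x\cdot\Lambda\boldsymbol x}{2T}+\frac{\zeta^2}{2(1-m^2)}=\frac{\boldsymbol x\cdot G\boldsymbol x}{2T}-\theta .
$$

Here $[x_1,x_2]=2im$ and $G=\Lambda+T\,{\rm diag}(\theta/m,\theta/m,(1-m^2)^{-1})$.

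These vectors form a core for the limiting quadratic operator, so $e^{-Q_j}$ converges strongly. Equation (B2) and the min–max principle give ${\rm Tr}\,e^{-Q_j}\le Ce^{-c\zeta^2}$ and ${\rm Tr}\,ne^{-Q_j}\le C$. These bounds make the family precompact in trace norm, so it converges in trace norm. The first bound also dominates the sum over $j$.

Completing the square, the weight of block $j$ is $(2/\sqrt N)[p(\zeta)+o(1)]$. Here $p$ is the centered normal density of variance $T(G^{-1})_{33}$. The normalized block tends to a displaced thermal state of frequency $\omega$, whose covariance and purity are

$$
\Gamma'=\frac\omega2\coth\frac\omega{2T}\;G_\perp^{-1},\qquad\tanh\frac\omega{2T}=\frac m{\sqrt{\det\Gamma'}}.
$$

The displacement is linear in $\zeta$, and averaging it gives the covariance (3). This proves (G1) and (G2).

Since $2j+1\sim Nm$ and $\det\Gamma=\Gamma_{33}\det\Gamma'$, Eq. (A1) gives

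$$
N^{3/2}\int|F|^2dg\to\frac{2\int p^2}{\sqrt{\det\Gamma'}}=(\pi\det\Gamma)^{-1/2},
$$

which is (G3).

**Case $m=0$.** Now $\boldsymbol h=0$. At fixed $\zeta>0$, the components of $\boldsymbol x$ are bounded and have commutators $O(N^{-1/2})$. Normalized traces of polynomials in them converge to averages over the sphere of radius $\zeta$. The same holds for exponentials, by their power series.

Since $Q_j=\boldsymbol x\cdot G\boldsymbol x/2T+o(1)$, the block is $(8\pi\zeta/N)[p(\boldsymbol x)+o(1)]$. Here $p$ is the normal density on $\mathbb R^3$ with covariance $\Gamma=TG^{-1}$. Equation (B2) again dominates the sums. This gives (G1), (G2) and

$$
N^{3/2}\int|F|^2dg\to8\pi\int p^2=(\pi\det\Gamma)^{-1/2}.
$$

## Appendix C: Non-entangled inequality for Gaussian sequences

We prove the dichotomy of Result 1 for every Gaussian sequence.

For a product state with Bloch vectors $\boldsymbol b_i$, put

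$$
\bar{\boldsymbol b}=\frac1N\sum_i\boldsymbol b_i,\qquad\boldsymbol y=\sqrt N(\bar{\boldsymbol b}-\boldsymbol m),\qquad\mathcal C=\frac1N\sum_i\boldsymbol b_i\boldsymbol b_i^T .
$$

Expanding each one-qubit factor gives, for fixed $\boldsymbol\xi$ and uniformly over product states,

$$
\langle e^{i\boldsymbol\xi\cdot\boldsymbol x}\rangle=e^{i\boldsymbol\xi\cdot\boldsymbol y-\boldsymbol\xi\cdot(1-\mathcal C)\boldsymbol\xi/2}+O(N^{-1/2}).\tag{C1}
$$

### 1. The inequality holds

Write $1-\boldsymbol m\boldsymbol m^T-\Gamma=\Delta-\Sigma$, with $\Delta$ its positive part and $\Sigma\ge0$.

The chord of the Bloch ball through $\boldsymbol m$ in direction $\boldsymbol e$ has two segments whose lengths multiply to $1-m^2$. The distribution on its endpoints with mean $\boldsymbol m$ thus has covariance $(1-m^2)\boldsymbol e\boldsymbol e^T$.

Use these distributions along the eigenvectors of $\Delta$, with weights $\Delta_a/(1-m^2)$. By Eq. (4) the weights sum to at most one. Placing the remaining weight at $\boldsymbol m$ gives a finite distribution with mean $\boldsymbol m$ and covariance $\Delta$. Contract it toward $\boldsymbol m$ by the factor $\sqrt{1-\epsilon}$, so that its support lies strictly inside the ball.

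Assign its atoms to the $N$ qubits in the prescribed proportions, with counting errors $O(1)$. Shift all Bloch vectors by a common vector $\boldsymbol w/\sqrt N$, where $\boldsymbol w$ is centered normal with covariance $\Sigma$, conditioned on $|\boldsymbol w|\le N^{1/4}$. Averaging over $\boldsymbol w$ and over permutations defines a separable state $\tau_N$ for large $N$.

Equation (C1) gives $\varphi_{\tau_N}\to e^{-\boldsymbol\xi\cdot(\Gamma+\epsilon\Delta)\boldsymbol\xi/2}$ pointwise. Each one-qubit factor has squared modulus at most

$$
1-(1-|\boldsymbol b_i|^2)\sin^2(|\boldsymbol\xi|/\sqrt N).
$$

Hence $|\varphi_{\tau_N}|\le e^{-c_\epsilon|\boldsymbol\xi|^2}$, and the convergence holds in $L^2$. In Eq. (A2), let $N\to\infty$, then $\epsilon\to0$, then $R\to\infty$. We obtain $D_N\to0$.

### 2. The inequality fails

Suppose the sequence is not strongly entangled. Along a subsequence there are then $\lambda>0$ and separable states $\tau_N$ with

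$$
\rho_N\ge\lambda\tau_N-o(1),\tag{C2}
$$

where the error tends to zero in trace norm.

Decompose $\tau_N$ into product states. By (G2) and Eq. (C2), each component of $\boldsymbol x$ has a tight distribution under $\tau_N$. Its variance in a product state is at most one, so the distribution of $\boldsymbol y$ is tight too. Pass to a weak limit of the joint law of $(\boldsymbol y,\mathcal C)$. Almost surely in this limit,

$$
\mathcal C\ge\boldsymbol m\boldsymbol m^T,\qquad{\rm Tr}\,\mathcal C\le1 .
$$

By Eq. (C1), the limiting law of $\boldsymbol\xi\cdot\boldsymbol x$ under $\tau_N$ is a mixture of normal laws. By Eq. (C2), it is at most $1/\lambda$ times the normal law of variance $\boldsymbol\xi\cdot\Gamma\boldsymbol\xi$. Thus, for all real $s$,

$$
\lambda\,\mathbb E\,e^{s\boldsymbol\xi\cdot\boldsymbol y+s^2\boldsymbol\xi\cdot(1-\mathcal C)\boldsymbol\xi/2}\le e^{s^2\boldsymbol\xi\cdot\Gamma\boldsymbol\xi/2}.
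$$

Letting $s\to\infty$ for each rational $\boldsymbol\xi$ shows that $1-\mathcal C\le\Gamma$ almost surely.

The positive semidefinite matrix $\mathcal C-\boldsymbol m\boldsymbol m^T$ therefore dominates $1-\boldsymbol m\boldsymbol m^T-\Gamma$. Taking the trace over the positive eigenspace of the latter gives

$$
{\rm Tr}(1-\boldsymbol m\boldsymbol m^T-\Gamma)_+\le{\rm Tr}\,\mathcal C-m^2\le1-m^2 .
$$

This is Eq. (4), a contradiction. ∎

## Appendix D: Ordered phases

At $B=0$ the state is diagonal in $j$ and $S_y$.

### 1. Easy-axis order

Let $K<0$ and $4T<-(J+2K)$. The minima are $\pm m\boldsymbol e_y$, with $T\theta=-(J+2K)m/4$ and $\theta={\rm artanh}\,m$.

Up to an exponentially small term, $\rho_N$ is the equal mixture of its normalized restrictions $\rho_\pm$ to $\pm S_y>0$. On $S_y>0$, Eq. (B2) holds directly for the diagonal entries, since $f$ has a single nondegenerate minimum on that half-ball. Appendix B then shows that $\rho_+$ is Gaussian, with

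$$
\Gamma_\parallel>1-m^2,\qquad\Gamma_\perp=m\coth(m|K|/2T).
$$

Equation (4) becomes $\tanh(m|K|/2T)\le2m/(1+m^2)=\tanh2\theta$, which is equivalent to $|K|\ge J$. In that case both $\rho_\pm$, and hence $\rho_N$, are asymptotically separable.

Conversely, suppose Eq. (C2) holds. By symmetry, we may assume that product states with $\bar b_y\ge0$ carry at least half the weight of $\tau_N$. Under their mixture, $M_y<-Nm/2$ has vanishing probability by Chebyshev's inequality. The event $|M_y|\le Nm/2$ has vanishing probability by Eq. (C2). Projecting onto $S_y>0$ gives Eq. (C2) for $\rho_+$, which forces $|K|\ge J$.

If $|K|<J$, the entire ordered phase lies below $T=J/4$, in agreement with Result 2.

### 2. Easy-plane order

Let $J<0$, $K>0$ and $4T<|J|$. By Eq. (B1), the probabilities of $(\zeta,M_y/\sqrt N)$ converge locally, with Gaussian domination, to independent normal densities. Their variances are

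$$
s^2=\Big(\frac1{1-m^2}+\frac J{4T}\Big)^{-1}>1-m^2,\qquad v=\frac{2T}K .
$$

Suppose Eq. (C2) holds. In a product state, $\boldsymbol M/N$ concentrates at $\bar{\boldsymbol b}$. The components of $\tau_N$ therefore satisfy $|\bar{\boldsymbol b}|\to m$ and $\bar b_y\to0$ in probability. Hence $1-\mathcal C_{yy}\ge\mathcal C_{xx}+\mathcal C_{zz}\ge m^2$ in the limit. The exponential-moment argument of Appendix C, applied to $M_y/\sqrt N$, gives $1-\mathcal C_{yy}\le v$. Thus $v<m^2$ implies strong entanglement.

Now let $v\ge m^2$. Keep the block weights of $\rho_N$ and take axis 3 along $z$. Replace each block by the normalized truncation of a centered Gaussian oscillator state with variances $1$ along $x$ and $v$ along $y$. This state exists because $v\ge m^2$ is the uncertainty relation. The last step of the case $m>0$ in Appendix B shows that the new sequence is Gaussian, with $\Gamma={\rm diag}(1,v,s^2)$. It satisfies Eq. (4), so it is asymptotically separable.

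It remains to average this sequence over rotations about $y$. In the $S_y$ eigenbasis, each fixed number state is a Krawtchouk function. After rescaling, it converges in $L^2$ to the corresponding Hermite function. This follows from the de Moivre–Laplace theorem, the three-term recurrence and normalization. Truncating in $n$ then shows that the conditional law of $M_y/\sqrt N$ approaches the discretized normal law of variance $v$ in total variation.

The averaged state is diagonal, so it approaches $\rho_N$ in trace norm. Averaging preserves separability, and $D_N\to0$ follows.

### 3. Isotropic ferromagnet

For $a>0$, evaluating both sides on each spin-$j$ space gives

$$
e^{a\boldsymbol S^2}\propto\int d^3y\,\frac{\sinh(|\boldsymbol y|/2)}{|\boldsymbol y|}\,e^{-|\boldsymbol y|^2/4a}\,e^{\boldsymbol y\cdot\boldsymbol S}.
$$

This is a positive mixture of product operators. The state with $J<0$ and $K=0$ is therefore separable for every $N$.

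## Appendix E: Separable fraction of the isotropic antiferromagnet

Let $K=B=0$ and $\alpha=J/2T\in(0,1)$. Here $\zeta=2j/\sqrt N$. The Gibbs block weights are proportional to $w_je^{(1-\alpha)j(j+1)/N}$, where

$$
w_j=2^{-N}(2j+1)d_je^{-j(j+1)/N}.
$$

Choose Bloch vectors in antipodal pairs that become equidistributed on the sphere, adding a zero vector if $N$ is odd. Average this product state over rotations and permutations. Call the result $\tau_0$ and its block weights $q_j$. We need two estimates:

- **(i)** $q_j/w_j$ tends to a constant $c_0>0$, uniformly for bounded $\zeta$.
- **(ii)** For each $\epsilon>0$ and large $N$, $q_j\le C_\epsilon w_je^{\epsilon\zeta^2}$ whenever $\zeta\ge1$.

**Proof of (i).** Character orthogonality gives $q_j=(2j+1)\int F_{\tau_0}(g)\,{\rm ch}_j(g)\,dg$, with ${\rm ch}_j$ the spin-$j$ character. By Eq. (C1) and equidistribution, $\varphi_{\tau_0}\to e^{-|\boldsymbol\xi|^2/3}$ with a Gaussian majorant. Therefore

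$$
q_j=(2j+1)^2N^{-3/2}[ce^{-3\zeta^2/4}+o(1)].
$$

Equation (B1) gives the same form for $w_j$.

**Proof of (ii).** Let $P_{\boldsymbol e}$ be the law of $\boldsymbol e\cdot\boldsymbol M$ in the product state. Then $q_j/(2j+1)$ is the spherical average of $P_{\boldsymbol e}(2j)-P_{\boldsymbol e}(2j+2)$.

With $t=\tanh\theta$, the generating function of $P_{\boldsymbol e}$ satisfies

$$
\ln Z_{\boldsymbol e}(\theta)=N\ln\cosh\theta-\sum_i\sum_{l\ge1}\frac{(t\,\boldsymbol b_i\cdot\boldsymbol e)^{2l}}{2l}\le N\Big(\int_0^\theta L+\epsilon t^2\Big),
$$

where $L(\theta)=\coth\theta-\theta/\sinh^2\theta$. The inequality follows by truncating the series and using equidistribution. It is uniform in $\theta\ge0$ and $\boldsymbol e$.

We claim that

$$
{\rm artanh}\,L+L/2\le\theta.\tag{E1}
$$

Since $L'=2-2L/t$, differentiation shows that it suffices to prove $L(3-L^2)/2\ge t$. This is equivalent to $L\ge\ell$, where $\ell=2\sin(\frac13\arcsin t)$.

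Let $L_k$ and $\ell_k$ be the coefficients of $t^{2k+1}$ in these two functions. They obey

$$
L_k=\frac2{(2k+1)(2k+3)},\qquad\ell_0=\frac23,\qquad\frac{\ell_{k+1}}{\ell_k}=\frac{(2k+1)^2-1/9}{(2k+2)(2k+3)}.
$$

Thus $\ell_0=L_0$ and $\ell_1<L_1$, and $\ell_k/L_k$ increases for $k\ge1$. Both sequences sum to one. The differences $L_k-\ell_k$ therefore change sign once, from positive to negative, and sum to zero. This gives $L\ge\ell$ on $[0,1]$ and proves Eq. (E1).

Choose $\theta={\rm artanh}\,u+u/2$ with $u=2j/N$, taking a limit if $u=1$. Equation (E1) gives $\int_0^\theta L\le\theta u-I(u)-u^2/4$. Since $t\le2u$,

$$
e^{-2j\theta}Z_{\boldsymbol e}(\theta)\le e^{-N[I(u)+u^2/4]+4\epsilon\zeta^2}.
$$

Let $\tilde P$ be the law $P_{\boldsymbol e}$ exponentially tilted by $\theta$. Then

$$
P_{\boldsymbol e}(2j)-P_{\boldsymbol e}(2j+2)=e^{-2j\theta}Z_{\boldsymbol e}(\theta)\,[\tilde P(2j)-e^{-2\theta}\tilde P(2j+2)].
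$$

For $u\le1/2$, $\tilde P$ is the law of a sum of independent signs with variance at least $cN$. Fourier inversion bounds its values by $CN^{-1/2}$ and its successive differences by $C/N$. For $\zeta\ge1$, the bracket is then at most $C(2j+1)N^{-3/2}$, and Eq. (B1) gives (ii) after rescaling $\epsilon$.

For $u>1/2$, bound the bracket by one and use $d_j\ge2^Ne^{-NI(u)}/(N+1)^2$. The remaining powers of $N$ are absorbed by $e^{\epsilon\zeta^2}$. ∎

**Conclusion.** Let $\boldsymbol y$ be centered normal with covariance $(1-\alpha)/2$ times the identity. Define

$$
\tau=\mathbb E\big[\mathbf 1_{|\boldsymbol y|\le R}\;e^{\boldsymbol y\cdot\boldsymbol x/2}\,\tau_0\,e^{\boldsymbol y\cdot\boldsymbol x/2}\big].
$$

The exponentials are product operators, so $\tau$ is an unnormalized separable state. Its block weights are $q_jv_j$, where $v_j\le e^{R\zeta}$. For bounded $\zeta$, $v_j$ converges uniformly to $\mathbb E[\mathbf 1_{|\boldsymbol y|\le R}e^{\zeta y_3}]$. This function increases to $e^{(1-\alpha)\zeta^2/4}$ as $R\to\infty$.

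Fix $R$ and take $\epsilon<(1-\alpha)/4$. Estimates (i) and (ii) give, uniformly in $j$,

$$
q_jv_j\le[c_0+o(1)]\,w_je^{(1-\alpha)j(j+1)/N}.
$$

Both operators are scalar on each block, so this is an operator inequality. By (i), the separable fraction it extracts from $\rho_N$ tends to one as $N\to\infty$ and then $R\to\infty$. Hence $E_N\to0$.

## Appendix F: Three qubits

Let $P_1$ and $P_3$ be the probabilities of $j=3/2$ with $|S_y|=1/2$ and $3/2$, respectively. Put $U=\sqrt{3P_1}$ and $V=\sqrt{P_3}$.

Averaging over permutations, rotations about $y$, and a $\pi$ rotation about $x$ preserves separability. The averaged state is determined by $(U^2,V^2)$, and the Gibbs state is invariant. We therefore need the convex hull of the values of $(U^2,V^2)$ on pure product states.

For amplitudes $(a_i,b_i)$ in the $S_y$ basis, write $\prod_i(a_i+b_iz)=\sum_ke_kz^k$. Then

$$
U^2=|e_1|^2+|e_2|^2,\qquad V^2=|e_0|^2+|e_3|^2 .
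$$

For real amplitudes, setting $z=i$ gives $(e_0-e_2)^2+(e_1-e_3)^2=1$. The triangle inequality yields $1-V\le U\le1+V$. Replacing complex amplitudes by their moduli preserves $V$ and cannot decrease $U$. Thus $U\le1+V$ for every product state.

For the lower boundary, split the Bloch vectors into axial parts $s_i$ and transverse parts $\boldsymbol n_i$. For $A>1$ and $\lambda=1+2A$,

$$
2(U^2+\lambda V^2)-2-A=\tfrac12\Big|\sum_i\boldsymbol n_i\Big|^2-\tfrac32+\tfrac A2\Big(\sum_is_i\Big)^2-\tfrac{A-1}2\sum_is_i^2 .
$$

This is the energy of a classical anisotropic triangle, whose ground states were studied in Ref. [13].

At fixed $s_i$, the first term is minimized by collinear $\boldsymbol n_i$, unless their lengths satisfy strict triangle inequalities. On that open set the first term can be made zero, and the remaining quadratic form is indefinite, so it has no local minimum. A global minimizer therefore has collinear transverse parts, and its amplitudes can be taken real.

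Combining $U+V\ge1$ with Cauchy–Schwarz gives $U^2+\lambda V^2\ge\lambda/(1+\lambda)$ for $\lambda>3$. By continuity it also holds at $\lambda=3$. The hull is thus contained in the convex region

$$
U\le1+V,\qquad U^2+3V^2\ge\tfrac34,\qquad U\ge1-V\ \text{ if }V\le\tfrac14,\tag{F1}
$$

intersected with $P_1+P_3\le1$.

Every extreme point of this region is attained:

- The polynomial $z(\cos\phi+z\sin\phi)(\cos\phi-z\sin\phi)$ traces $U=1-V$.
- The polynomial $2^{-1/2}(1+z)(\cos\phi+z\sin\phi)(\sin\phi+z\cos\phi)$, for $0\le\phi\le\pi/4$, traces $U=1+V$ up to $V=1/2$.
- Three transverse spins at $120^\circ$ give $(U,V)=(0,1/2)$.
- Three spins along $y$ give $(U,V)=(0,1)$.

Hence Eq. (F1) is necessary and sufficient.

For the Gibbs state, $U^2=3/(2X+1+Y)$ and $V^2=Y/(2X+1+Y)$. The first condition in Eq. (F1) becomes $X\ge1-\sqrt{3Y}$, which is automatic for $Y\ge1/3$. The two pieces of the lower boundary meet on the ray $Y=1/3$. They give $X\le1+\sqrt{3Y}$ for $Y\le1/3$, and $X\le3(1+Y)/2$ for $Y\ge1/3$. This is Eq. (8). ∎

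## References

[1] M. Wieśniak, V. Vedral and Č. Brukner, New J. Phys. **7**, 258 (2005).

[2] B. Castorene, F. J. Peña, A. Norambuena, S. E. Ulloa, C. Araya and P. Vargas, arXiv:2410.16133.

[3] G. Tóth, C. Knapp, O. Gühne and H. J. Briegel, Phys. Rev. Lett. **99**, 250405 (2007); Phys. Rev. A **79**, 042334 (2009).

[4] J. Mathé, A. Usui, O. Gühne and G. Vitagliano, arXiv:2504.07814.

[5] J. Mathé, A. Usui, O. Gühne and G. Vitagliano, arXiv:2611.33284.

[6] H. Putterman, A. Zlokapa and J. Cotler, arXiv:2607.28536.

[7] M. Guţă and J. Kahn, Phys. Rev. A **73**, 052108 (2006).

[8] R. F. Werner and M. M. Wolf, Phys. Rev. Lett. **86**, 3658 (2001).

[9] E. Shchukin and P. van Loock, arXiv:2609.36336.

[10] T. Eggeling and R. F. Werner, Phys. Rev. A **63**, 042111 (2001).

[11] M. Lewenstein and A. Sanpera, Phys. Rev. Lett. **80**, 2261 (1998).

[12] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

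[13] S. Miyashita and H. Kawamura, J. Phys. Soc. Jpn. **54**, 3385 (1985).
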